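\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newenvironment{pf}{\par\noindent{\bf Proof. }}{\hfill$\Box$\par}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Ad}{\operatorname{Ad}}
\parskip\medskipamount

\begin{document}
\title{\bf On discrete embeddings of finitely generated subgroups of
compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finitely generated group of matrices with algebraic entries is a discrete
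subgroup of a finite product of general linear groups over local fields. We
ask whether every \emph{finitely generated subgroup of a compact Lie group}
admits an embedding of this kind, and we show that the answer is negative.
For $n \geq 13$, a counterexample is the subgroup of $U(n)$ generated by
$U_n(\ZZ[i,1/2])$ and one complex reflection with a transcendental eigenvalue.
In particular, this group is not linear over any number field. The proof
combines Margulis superrigidity with an arithmetic theorem, derived from strong
approximation, which shows that a finitely generated group of unitary matrices
over $\ZZ[i,1/2][t,t^{-1}]$ contains the reflections in all unit vectors with
three vanishing coordinates.
\end{abstract}

{\footnotesize {\bf Mathematics Subject Classification 2020:}
20H20, 22E40, 20G30; 11E39, 20F65. \\
{\bf Key words and phrases:} linearity over number fields, discrete subgroups,
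Bruhat--Tits buildings, strong approximation, superrigidity, paraunitary
matrices.}

\section{Introduction}

This paper deals with the following problem about linear groups whose matrices
have transcendental entries.

\begin{question} \label{Q} \rm
Let $\Gamma$ be a finitely generated subgroup of a compact Lie group.
\begin{itemize}
\item[(a)] Is $\Gamma$ linear over a number field?
\item[(b)] Is $\Gamma$ at least isomorphic to a \emph{discrete} subgroup of
$GL_N(k_1) \times \dots \times GL_N(k_l)$, for some $N$ and finitely many
local fields $k_1,\dots,k_l$?
\end{itemize}
\end{question}

Here $\RR$ and $\CC$ count as local fields. Property (a) implies (b), since a
finitely generated group of matrices over a number field lies in some
$GL_N({\mathcal O}_S)$. Property (b) in turn provides a proper action on a finite
product of symmetric spaces and \emph{locally finite} Bruhat--Tits buildings.

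For arbitrary finitely generated subgroups of $GL_n(\CC)$, both properties can
fail. The standard example is $\ZZ \wr \ZZ \leq GL_2(\CC)$, whose unipotent
elements form an abelian group of infinite rank. A subgroup of a compact Lie
group has no non--trivial unipotent elements, and this is known to remove the
obstructions of that kind. By Alperin and Shalen \cite{AS}, a group $\Gamma$ as
in Question~\ref{Q} has finite virtual cohomological dimension. By Button
\cite{Bu1}, its solvable subgroups are finitely generated, virtually abelian
and undistorted. The result closest to (b) is due to Douba \cite{Do}: $\Gamma$
acts properly, by semisimple isometries, on a finite product of symmetric
spaces and Euclidean buildings. These buildings come from valuations of a
function field, and in general they are not locally finite. Question~\ref{Q}(b)
is my formulation of the point this leaves open, namely whether local fields
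can be used instead. For products of trees, the issue of local finiteness was
raised in \cite{FLSS} and pursued in \cite{Bu2}. The Houghton group, which is
shown there to require locally infinite trees, is not linear.

We shall answer both parts of Question~\ref{Q} in the negative. I know of no
earlier counterexample to either of them. The following is proved in
Section~\ref{S4} (Theorem~\ref{Main} and Corollary~\ref{Maincor}).

\begin{theo} \label{main}
Let $n \geq 13$, let $t$ be a transcendental complex number of absolute value
$1$, and let $\Gamma_n \leq U(n)$ be the finitely generated group
$$\Gamma_n = \langle \, U_n(\ZZ[i,1/2]), \ {\rm diag}(t,1,\dots,1) \, \rangle .$$
Then no subgroup of finite index in $\Gamma_n$ is isomorphic to a discrete
subgroup of a finite product of general linear groups over local fields. In
particular, no such subgroup is linear over $\overline{\QQ}$.
\end{theo}

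The proof runs along these lines. Superrigidity shows that a representation of
$\Gamma_n$ over a local field is controlled by a homomorphism from the ring
$R = \ZZ[i,1/2][t,t^{-1}]$ to a finite dimensional algebra
(Lemma~\ref{algebra}). Given finitely many such homomorphisms, there is a
non--constant $y \in R$ with small image under each of them. In a group with
unipotent elements, one would now look at the elementary matrices with entry
$y$. As a substitute, we complete $(y,y)$ to a unit vector $u \in R^8$
(Proposition~\ref{squares}). The reflection in $u$ almost commutes with two
coordinate reflections, and iterated commutators then converge to $1$.

The difficulty is to see that this reflection belongs to $\Gamma_n$. The degree
of $y$ depends on the representations, whereas $n$ and the generators are
fixed. We overcome this by the following result, which may be useful in its own
right (Theorem~\ref{Reflections}).

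\begin{theo} \label{reflections}
If $n \geq 12$, then $\Gamma_n$ contains the reflection $1 - 2uu^*$ for every
$u \in R^n$ with $u^*u = 1$ whose last three coordinates vanish.
\end{theo}

Several of the ingredients are classical. The use of strong approximation on
spheres and their stabilizers goes back to Kneser's work on the congruence
subgroup problem \cite{Kn}. The factorization in Lemma~\ref{peel} is standard
in the theory of paraunitary matrices (see \cite{Va}, \cite{Di}). Superrigidity
has often been used to restrict the representations of a group containing a
lattice; see \cite{DT} for recent work on amalgams. Lemma~\ref{algebra} is
modelled on the familiar passage from representations of elementary groups to
representations of the underlying ring (cf.\ \cite{KS}), and the contraction of
commutators is Zassenhaus's argument.

Section~\ref{S2} contains the arithmetic lemmas, which concern constant
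matrices only. In Section~\ref{S3} we apply them to matrices over $R$, proving
Theorem~\ref{reflections} and constructing the unit vectors that we need.
Theorem~\ref{main} is deduced in Section~\ref{S4}, and Section~\ref{S5} collects
some questions which remain open.

\section{About congruence subgroups of definite unitary groups} \label{S2}

Throughout the paper we put $F = \QQ(i)$ and $A = \ZZ[i,1/2]$. The letter $p$
always denotes an \emph{odd} prime, and $F_p = F \otimes \QQ_p$,
$A_p = A \otimes \ZZ_p$. The column space $F^n$ has standard basis
$e_1,\dots,e_n$ and carries the hermitian form $v^*w$. We call $v^*v$ the
\emph{length} of $v$. For $m \leq n$, we identify $F^m$ with the span of
$e_1,\dots,e_m$. If $W$ is a subspace of $F^n$, then $W \ominus X$ is the
orthogonal complement of a subspace or vector $X$ in $W$, and
$W_p = W \otimes_{\QQ} \QQ_p$. Commutators are $[x,y] = xyx^{-1}y^{-1}$.

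We regard $U(W)$ and $SU(W)$ as subgroups of $U_n(F)$ acting trivially on
$W^\perp$. The group $SU(W)$ consists of the rational points of an algebraic
$\QQ$--group. We write $SU(W)_p$ for its $\QQ_p$--points and $SU(W)_\bA$ for the
restricted product of the $SU(W)_p$ over all odd $p$. The word \emph{open},
applied to a subset of $SU(W)$, refers to the topology induced from
$SU(W)_\bA$. For instance, $SU_n(A)$ is open in $SU_n(F)$.

If $\dim W \geq 3$, our algebraic group is simply connected, absolutely almost
simple and isotropic over $\QQ_2$. So the strong approximation theorem applies
(cf.\ \cite[Theorem 7.12]{PR}).

\begin{fact} \label{SA}
If $\dim W \geq 3$, then $SU(W)$ is dense in $SU(W)_\bA$. In particular, every
subgroup of finite index in $SU(W) \cap SU_n(A)$ is Zariski dense in $SU(W)$.
\end{fact}

We also need some consequences of the theorems of Hasse--Minkowski and Witt
(cf.\ \cite[Chapters 7 and 10]{Sch} and \cite{Ja}). If $p$ splits in $F$, the
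local statements are elementary facts about the action of $SL_m$ on pairs
consisting of a vector and a linear form.

\begin{fact} \label{spheres}
Let $\dim W \geq 3$, and let $\beta$ be a positive rational number.
\begin{itemize}
\item[(i)] $W$ contains vectors of length $\beta$, and $SU(W)$ is transitive on
them.
\item[(ii)] $SU(W)_p$ is transitive on the vectors of length $\beta$ in $W_p$,
and the orbit maps are open.
\item[(iii)] Let $L$ be the $A_p$--span of an orthogonal basis of $W$. Assume
that $\beta$ and the lengths of the basis vectors are units of $\ZZ_p$. Then the
stabilizer $SU(L)$ of $L$ in $SU(W)_p$ is transitive on the vectors of length
$\beta$ in $L$. Moreover, each $c \in W_p$ is orthogonal to one of these vectors.
\end{itemize}
\end{fact}

For the last assertion, note that $c$ is orthogonal to a direct summand of $L$
of corank $1$. Its rank exceeds half the rank of $L$, so it is not totally
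isotropic modulo $p$. Hence it contains a vector whose length is a unit, and
this vector can be rescaled because the norm $A_p^\times \to \ZZ_p^\times$ is
surjective. Observe also that, by (ii) and (iii), $SU(W)_\bA$ is transitive on
the adelic vectors of length $\beta$.

\begin{lemma} \label{LG}
Let $\dim W \geq 4$, let $b,c \in W$, and let $K$ be an open subgroup of
$SU(W)_\bA$. If $kb \perp c$ for some $k \in K$, then $xb \perp c$ for some
$x \in SU(W) \cap K$.
\end{lemma}

\begin{pf}
We may assume $b,c \neq 0$. By Fact~\ref{spheres}(i), there is $y \in SU(W)$ with
$yb \in W \ominus c$. The adelic vectors $yb$ and $kb$ of $W \ominus c$ have the
same length, so $k_1yb = kb$ for some $k_1 \in SU(W \ominus c)_\bA$. Thus
$k = k_1yk_2$ with $k_2 \in SU(W \ominus b)_\bA$. By Fact~\ref{SA}, we can
approximate $k_1$ and $k_2$ by $x_1 \in SU(W \ominus c)$ and
$x_2 \in SU(W \ominus b)$ so closely that $x = x_1yx_2$ lies in $K$. Then
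$xb = x_1yb$ is orthogonal to $c$.
\end{pf}

\begin{cor} \label{move}
If $n \geq 3$ and $v \in F^n$, then $v \in \lambda F^3$ for some
$\lambda \in SU_n(A)$.
\end{cor}

\begin{pf}
Let $n \geq 4$. By Fact~\ref{spheres}(iii), Lemma~\ref{LG} applies to $b = e_n$,
$c = v$ and $K = \prod_p SU_n(A_p)$. It yields $x \in SU_n(A)$ with
$x^{-1}v \in F^{n-1}$, and we proceed by induction.
\end{pf}

The next lemma allows us to test openness on two overlapping subspaces.

\begin{lemma} \label{glue}
Let $W = W_0 \oplus X \oplus Y$ be an orthogonal decomposition with
$\dim W_0 \geq 3$. If a subgroup $\Delta$ of $SU(W)$ meets $SU(W_0 \oplus X)$ and
$SU(W_0 \oplus Y)$ in open subgroups, then $\Delta$ is open in $SU(W)$.
\end{lemma}

\begin{pf}
We use induction on $\dim X + \dim Y$, and we may assume that there are nonzero
vectors $a \in X$ and $b \in Y$. By the induction hypothesis, $\Delta$ meets
$H_a = SU(W \ominus a)$ and $H_b = SU(W \ominus b)$ in open subgroups. Choose a
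compact open subgroup $K = \prod K_p$ of $SU(W)_\bA$ such that $\Delta$ contains
$H_a \cap K$ and $H_b \cap K$. Extend $a,b$ to an orthogonal basis of $W$, and let
$L_p$ be its $A_p$--span. For all $p$ outside a finite set $\Sigma$, the lengths
of the basis vectors are units and $K_p = SU(L_p)$.

Let $K' = \prod K'_p$ be an open subgroup of $K$ with $K'_p = K_p$ for
$p \notin \Sigma$. By Fact~\ref{spheres}(ii) and (iii), applied to $W \ominus b$,
we can take the remaining factors so small that the following holds.
\begin{itemize}
\item[(1)] If $k \in K'$ and $ka \perp b$, then $ka = k'a$ for some
$k' \in (H_b)_\bA \cap K$.
\end{itemize}
We claim that we also have:
\begin{itemize}
\item[(2)] There is a non--empty open set $O \subseteq K'$ such that for each
$x \in O$, some $k \in (H_a)_\bA \cap K'$ satisfies $kb \perp xa$.
\end{itemize}
We construct $O$ as a product $\prod O_p$. For $p \notin \Sigma$ we can take
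$O_p = K'_p$, by Fact~\ref{spheres}(iii) for $W \ominus a$. For $p \in \Sigma$,
put $W' = (W \ominus a) \ominus b$ and choose $x_0 \in (H_b)_p \cap K'_p$ such that
the component $c$ of $x_0a$ in $W'_p$ has nonzero length. This is possible since
open subgroups of $(H_b)_p$ are Zariski dense. The analytic map
$$(H_a)_p \times SU(W)_p \to F_p, \qquad (k,x) \mapsto (xa)^*kb$$
vanishes at $(1,x_0)$. Its derivative there with respect to $k$ is surjective.
Indeed, every $w \in W'_p$ is of the form $\xi b$ with $\xi$ in the Lie algebra
of $(H_a)_p$, and $(x_0a)^*w = c^*w$ takes all values in $F_p$. The implicit
function theorem now provides a suitable neighbourhood $O_p$ of $x_0$.

Let $x \in SU(W) \cap O$. We apply (2) and Lemma~\ref{LG} in $W \ominus a$, to $b$
and the projection of $xa$. This gives $x_1 \in H_a \cap K'$ with
$x_1b \perp xa$. So $x' = x_1^{-1}x$ lies in $K'$ and satisfies $x'a \perp b$. By
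Fact~\ref{spheres}(i) and by (1), we have $x'a = ya = k'a$ with $y \in H_b$ and
$k' \in (H_b)_\bA \cap K$. Then $y^{-1}k' \in SU(W')_\bA$. By Fact~\ref{SA}, there
is $y_0 \in SU(W')$ such that $x_2 = yy_0$ lies in $H_b \cap K$. Finally,
$x_3 = x_2^{-1}x'$ fixes $a$ and hence lies in $H_a \cap K$. Therefore
$x = x_1x_2x_3 \in \Delta$.

Thus $\Delta$ contains the open set $SU(W) \cap O$, which is non--empty by
Fact~\ref{SA}. Being a subgroup, $\Delta$ is open.
\end{pf}

\section{Reflections over $\ZZ[i,1/2][t,t^{-1}]$} \label{S3}

From now on $t$ is an indeterminate, and complex conjugation is extended to
Laurent polynomials by $\bar t = t^{-1}$. We put
$$R = A[t,t^{-1}] \quad {\rm and} \quad
\cU_n = \{ g \in GL_n(F[t,t^{-1}]) \mid g^*g = 1 \}.$$
For a subspace $Y \subseteq F^n$ with orthogonal projection $\pi_Y$, we set
$\tau_Y = t\pi_Y + (1 - \pi_Y) \in \cU_n$, and we abbreviate $\tau_{Fe_j}$ to
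$\tau_j$. If $u^*u = 1$, then $s_u = 1 - 2uu^*$ denotes the reflection in $u$.
Our group is
$$\Gamma_n = \langle U_n(A), \tau_1 \rangle \leq \cU_n .$$
It is finitely generated, since the $S$--arithmetic group $U_n(A)$ is
(cf.\ \cite[Theorem 5.11]{PR}). Substituting a transcendental number of absolute
value $1$ for $t$ identifies it with the group in Theorem~\ref{main}. Note that
$\tau_Y \in \Gamma_n$ whenever $Y$ is the image of a coordinate subspace under
an element of $U_n(A)$.

\begin{lemma} \label{peel}
Let $W \subseteq V \subseteq F^n$ be subspaces, and let $f = \sum_{j=0}^d f_jt^j$
with linear maps $f_j : W \to V$. If $f(v)^*f(w) = v^*w$ for all $v,w \in W$, then
$f$ is the restriction to $W$ of a product $\tau_{Y_1} \cdots \tau_{Y_d}\lambda$,
where $Y_1,\dots,Y_d$ are subspaces of $V$ and $\lambda \in U(V)$.
\end{lemma}

\begin{pf}
For $d = 0$ this is Witt's theorem. For $d > 0$, the coefficient of $t^d$ in
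$f(v)^*f(w)$ shows that $f_0W$ is orthogonal to $Y_1 = f_dW$. Hence
$\tau_{Y_1}^{-1}f$ is a polynomial of degree at most $d-1$, and induction
applies.
\end{pf}

The projections $\pi_{Y_j}$ will usually have odd denominators, so this lemma
says nothing about membership in $\Gamma_n$. The following proposition is the
first step towards removing the denominators.

\begin{prop} \label{open}
Let $n \geq 12$. For every $g \in \cU_n$, the subgroup
$\Delta_g = \{ x \in SU_n(F) \mid gxg^{-1} \in \Gamma_n \}$ is open in $SU_n(F)$.
\end{prop}

\begin{pf}
After multiplying by a power of $t$, we may write $g = \sum_{j=0}^d g_jt^j$ with
constant matrices $g_j$. We use induction on $d$. If $d = 0$, then $\Delta_g$
contains the open subgroup $g^{-1}SU_n(A)g$. So let $d > 0$. Call a subspace $W$
\emph{good} if $\Delta_g \cap SU(W)$ is open in $SU(W)$.

{\bf Claim:} $W$ is good if there is an $h \in \Gamma_n$ such that the restriction
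of $hg$ to $W$ is a polynomial of degree at most $d-1$.

Indeed, by Lemma~\ref{peel}, $hg$ agrees on $W$ with a polynomial $g' \in \cU_n$
of degree at most $d-1$. The unitary matrix $g'^{-1}hg$ is the identity on $W$,
so it commutes with $SU(W)$. Hence
$\Delta_g \cap SU(W) = \Delta_{g'} \cap SU(W)$, which is open by the induction
hypothesis.

The equation $gg^* = 1$ gives $g_dg_0^* = 0$, that is,
$(\ker g_d)^\perp \subseteq \ker g_0$. So one of these two kernels has dimension
at least $6$. The substitution $t \mapsto t^{-1}$ preserves $\cU_n$ and
$\Gamma_n$. Replacing $g(t)$ with $t^dg(t^{-1})$ if necessary, we may therefore
assume that $N = \ker g_d$ has dimension at least $6$. By the claim, $N$ is good.

Now let $0 \neq a \in N^\perp$, so that $g_0a = 0$. By Corollary~\ref{move}, the
vector $g_da$ lies in a $3$--dimensional subspace $Y$ with $\tau_Y \in \Gamma_n$.
The subspace
$$N_a = \{ w \in N \mid g_0w \perp Y \}$$
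has dimension at least $3$. For $W = N_a \oplus Fa$ we have $g_dW \subseteq Y$ and
$g_0W \perp Y$. So the restriction of $\tau_Y^{-1}g$ to $W$ is a polynomial of
degree at most $d-1$, and $W$ is good. Lemma~\ref{glue}, with $W_0 = N_a$, shows
that $N \oplus Fa$ is good. We let $a$ run through an orthogonal basis of
$N^\perp$ and apply Lemma~\ref{glue} repeatedly with $W_0 = N$. It follows that
$F^n$ is good.
\end{pf}

The group $\cU_n$ has no non--trivial unipotent elements, but its $p$--adic
analogues have many, and Proposition~\ref{open} will let us use them. We fix
the following notation. Write $F^n = V \oplus Z$ with $V = F^{n-3}$ and
$Z = V^\perp$. For a given $p$, choose $\zeta \in A_p$ with $\zeta\bar\zeta = -1$.
The vectors
$$z_+ = e_{n-2} + \zeta e_{n-1}, \qquad z_- = (e_{n-2} - \zeta e_{n-1})/2$$
have length $0$ and satisfy $z_-^*z_+ = 1$. For $z = z_\pm$ and
$a \in V_p[t,t^{-1}]$, we put $\nu_a = za^* - az^*$ and define the Eichler
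transformation
$$E_z(a) = \exp \nu_a = 1 + za^* - az^* - \tfrac12 (a^*a)zz^* .$$
It is unitary of determinant $1$. We have $\nu_a\nu_b = -(a^*b)zz^*$, and
products of three such matrices vanish. This yields
\begin{align}
E_z(a)E_z(b) &= [E_z(a),E_z(b/2)] \, E_z(a+b), \label{E1} \\
E_z(a)E_z(b) &= E_z(a+b) \quad {\rm if} \ a^*b = b^*a, \label{E2} \\
E_z(a)E_z(b)E_z(a) &= E_z(2a+b). \label{E3}
\end{align}
We also note that $\tau_Z^{-j}E_z(a)\tau_Z^j = E_z(t^ja)$.

\begin{theo} \label{Reflections}
If $n \geq 12$ and $u \in R^{n-3}$ satisfies $u^*u = 1$, then $s_u \in \Gamma_n$.
\end{theo}

\begin{pf}
Multiplying $u$ by a power of $t$ does not change $s_u$. So we may assume
$u = \sum_{j=0}^d u_jt^j$ with $u_j \in A^{n-3}$. By Lemma~\ref{peel}, $u = ge_1$
for some $g = \tau_{Y_1} \cdots \tau_{Y_d}\lambda$ with $Y_j \subseteq V$ and
$\lambda \in U(V)$. In particular, $g$ is the identity on $Z$.

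{\bf First Step: An adelic action.} The group $\cU_n$ acts on the set
$\Omega = \cU_n/\Gamma_n$; we denote the trivial coset by $\omega$. By
Proposition~\ref{open}, the stabilizer $\Delta$ in $SU_n(F)$ of any point of
$\Omega$ is open. By Fact~\ref{SA}, its closure $\overline\Delta$ in
$SU(F^n)_\bA$ is open, and the natural map
$SU_n(F)/\Delta \to SU(F^n)_\bA/\overline\Delta$ is bijective. So the action of
$SU_n(F)$ on $\Omega$ extends to an action of $SU(F^n)_\bA$ with open
stabilizers. We write $\widehat k$ for the permutation defined by
$k \in SU(F^n)_\bA$, and we use the same letter for an element of $\cU_n$ and its
permutation. Note that $\omega$ is fixed by $\prod_p SU_n(A_p)$, the closure of
$SU_n(A)$. We shall use the following rule.
\begin{itemize}
\item[$(*)$] Let $\dim W \geq 3$. If $h \in \cU_n$ agrees on $W$ with $t^j\mu$,
where $\mu \in U_n(F)$, then $h\widehat kh^{-1} = \widehat{\mu k\mu^{-1}}$ for all
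$k \in SU(W)_\bA$.
\end{itemize}
This is clear for $k \in SU(W)$. It extends by Fact~\ref{SA}, because both sides,
evaluated at a point of $\Omega$, are locally constant in $k$.

{\bf Second Step: A nilpotent group of permutations.} Fix $p$ and $z = z_\pm$.
For $j \in \ZZ$ and $a \in V_p$, we define
$$X_j(a) = \tau_Z^{-j} \, \widehat{E_z(a)} \, \tau_Z^j ,$$
and we let $\cH$ be the group generated by all these permutations. Let
$\mu \in U(V)$, and let $Y$ be a subspace of $V$. Both $\mu$ and $\tau_Y$ commute
with $\tau_Z$. Moreover, $\tau_Y\tau_Z$ is the scalar $t$ on $Y \oplus Z$, and
$\tau_Y$ is the identity on $Y^\perp$. So $(*)$ gives
\begin{equation} \label{conj}
\mu X_j(a)\mu^{-1} = X_j(\mu a), \qquad
\tau_YX_j(a)\tau_Y^{-1} =
\begin{cases} X_{j+1}(a) & \text{if } a \in Y_p, \\
X_j(a) & \text{if } a \in (V \ominus Y)_p. \end{cases}
\end{equation}
In view of (\ref{E2}), $\mu$ and $\tau_Y$ therefore normalize $\cH$. Let $\cH'$ be
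the commutator subgroup of $\cH$. By (\ref{E1}), there is a homomorphism
$$\Phi : V_p[t,t^{-1}] \to \cH/\cH', \qquad
\Phi\Bigl(\sum_j a_jt^j\Bigr) = \prod_j X_j(a_j) \, \cH' .$$
By (\ref{conj}), it is equivariant for all $\mu$ and $\tau_Y$ as above, and hence
for $g$.

Let $\epsilon \in U_n(A)$ be $-1$ on $V$ and $1$ on $Z$. We show that $\epsilon$
centralizes $\cH'$. If $v,w \in V$ are orthogonal and $\alpha,\beta \in F_p$, then
$X_0(\alpha v)$ and $X_0(\beta w)$ commute. Conjugating by
$\tau_{Fv}^j\tau_{Fw}^k$, we see that $X_j(\alpha v)$ and $X_k(\beta w)$ commute
for all $j,k$. So the groups
$$\cH_l = \langle X_j(\alpha e_l) \mid j \in \ZZ, \ \alpha \in F_p \rangle,
\qquad 1 \leq l \leq n-3,$$
commute pairwise, and by (\ref{E2}) they generate $\cH$. For $m \neq l$, we can
also take $v = e_l + e_m$ and $w = e_l - e_m$. This yields
$$[X_j(\alpha e_l),X_k(\beta e_l)] \cdot [X_j(\alpha e_m),X_k(-\beta e_m)] = 1 .$$
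Hence the first of these commutators lies in $\cH_l \cap \cH_m$. It is therefore
central in $\cH$, and commutators of this form generate $\cH'$. Each coordinate
reflection $s_{e_r}$ with $r \leq n-3$ centralizes $\cH_l$ or $\cH_m$, by
(\ref{conj}). So all these reflections centralize $\cH'$, and so does their
product $\epsilon$.

{\bf Third Step: Conclusion.} Consider the open subgroup
$$K = \{ k \in SU(F^n)_\bA \mid g\widehat kg^{-1}\omega = \omega \}.$$
Keep $p$ and $z$ as before, and let $\alpha \in A_p$. We put
$$\xi = gX_0(\alpha e_1)g^{-1} \quad {\rm and} \quad
\eta = X_0(\alpha u_0) \cdots X_d(\alpha u_d).$$
Then $\xi \in \eta\cH'$, since $\Phi$ is equivariant. The permutation $\eta$ fixes
$\omega$, because $\tau_Z \in \Gamma_n$ and $E_z(\alpha u_j) \in SU_n(A_p)$. (It is
here that we use the integrality of $u$.) Since $\epsilon$ commutes with $g$, we
have $\epsilon\xi\epsilon^{-1} = \xi^{-1}$. Since $\epsilon$ centralizes $\cH'$, we
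obtain
$$gX_0(2\alpha e_1)g^{-1} = \xi^2 = [\xi,\epsilon] = [\eta,\epsilon],$$
and this fixes $\omega$. As $2$ is a unit of $A_p$, it follows that
$E_{z_\pm}(\alpha e_1) \in K$ for all $\alpha \in A_p$. In particular, $K$ contains
$$w_p = E_{z_+}(e_1) \, E_{z_-}(2e_1) \, E_{z_+}(e_1).$$
The three factors, applied successively, send $e_1$ to $e_1 + z_+$, then to
$-e_1 + z_+$, and then to $-e_1$. They lie in $SU(Fe_1 \oplus Z)_p \cap SU_n(A_p)$.

Now let $x = s_{e_1}s_{e_n} \in SU_n(A)$, and let $x_p$ be its $p$--component. Then
$w_p^{-1}x_p$ lies in $SU(Z)_p \cap SU_n(A_p)$. This group is contained in $K$, by
$(*)$ with $h = g$ and $W = Z$. So $x_p \in K$ for every $p$, and because $K$ is
open, $x \in K$. This means that $gxg^{-1} = s_us_{e_n}$ lies in $\Gamma_n$. Hence
$s_u \in \Gamma_n$.
\end{pf}

In order to apply this theorem, we need a supply of unit vectors with a bounded
number of coordinates. Over $\QQ$, it comes from a theorem of Pourchet
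\cite{Po}.

\begin{fact} \label{Pourchet}
A polynomial in $\QQ[s]$ which is non--negative on $\RR$ is a sum of five squares
in $\QQ[s]$.
\end{fact}

\begin{prop} \label{squares}
If $\phi = \bar\phi \in R$ is positive on the unit circle, then $\phi = w^*w$ for
some $w \in R^6$.
\end{prop}

\begin{pf}
After multiplying $\phi$ by a power of $4$, we may assume that
$\psi = \phi - 1/4$ is positive on the circle. Suppose that $\psi$ only involves
powers $t^j$ with $|j| \leq d$. We substitute $t = (s+i)/(s-i)$, so that
$\bar s = s$. Then $(s^2+1)^d\psi$ is a non--negative polynomial in $\QQ[s]$ of
degree at most $2d$. By Fact~\ref{Pourchet}, it equals $q_1^2 + \dots + q_5^2$,
where necessarily $\deg q_j \leq d$. Since $(s-i)^{-1} = (t-1)/(2i)$, the column
$v$ with entries
$$\frac{q_1 + iq_2}{(s-i)^d}, \qquad \frac{q_3 + iq_4}{(s-i)^d}, \qquad
\frac{q_5}{(s-i)^d}$$
is of the form $v = \sum_{j=0}^d v_jt^j$ with $v_j \in F^3$, and $v^*v = \psi$.

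We use the notation for Eichler transformations with $n = 6$. The vector
$w_0 = v + e_4/2$ has length $\phi$. Let $\Sigma$ be the finite set of odd primes
at which some $v_j$ is not integral. For $p \in \Sigma$ and $z = z_+$, we have
$z^*w_0 = 1/2$, and hence
$$E_z(2v)w_0 = e_4/2 + \psi z \in A_p[t,t^{-1}]^6 .$$
On the other hand, (\ref{E3}) shows that
$$E_z(2v) = y_0y_1 \cdots y_d \, y_d \cdots y_1y_0 \quad {\rm with} \quad
y_j = \tau_Z^{-j}E_z(v_j)\tau_Z^j .$$
By Fact~\ref{SA}, there are $x_j \in SU_6(F)$ which are as close as we like to
$E_z(v_j)$ at each $p \in \Sigma$ and are integral at all other odd primes. Let
$h \in \cU_6$ be obtained from the last product by replacing each $E_z(v_j)$ with
$x_j$. The finitely many coefficients of $w = hw_0$ depend continuously on the
$x_j$. So for a sufficiently good approximation, they are integral at every odd
prime. Then $w \in R^6$ and $w^*w = \phi$.
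\end{pf}

\section{Non--discreteness of the linear representations of $\Gamma_n$}
\label{S4}

In this section $n \geq 13$, and $\Gamma_{n-1}$ is embedded in $\Gamma_n$ as the
upper left block. We denote by ${\bf H}$ the $\QQ$--group with
${\bf H}(\QQ) = SU_n(F)$. Its $\QQ_2$--rank is at least $2$, so Margulis
superrigidity takes the following form (cf.\ \cite[Chapter VIII, Theorem B]{Ma}).

\begin{fact} \label{super}
Let $k$ be a field and $\rho : SU_n(A) \to GL_N(k)$ a homomorphism. If $k$ has
positive characteristic, then the image of $\rho$ is finite. If $k$ has
characteristic $0$, then $\rho$ agrees on a subgroup of finite index with a
morphism of algebraic $k$--groups $\sigma : {\bf H} \to GL_N$.
\end{fact}

By a \emph{specialization} of $R$ we shall mean a ring homomorphism $R \to B$,
where $B$ is a finite dimensional commutative algebra over a local field of
characteristic $0$, equipped with its natural topology.

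\begin{lemma} \label{algebra}
Let $k$ be a local field of characteristic $0$ and $\rho : \Gamma_n \to GL_N(k)$ a
homomorphism. Then there are a specialization $R \to B$ and a subgroup $\Lambda$
of finite index in $SU_n(A)$ with the following property. If a sequence $(h_j)$
in $\Gamma_{n-1}$ converges to $1$ in $GL_{n-1}(B)$, then $\rho([h_j,x]) \to 1$
for every $x \in \Lambda$.
\end{lemma}

\begin{pf}
Choose $\sigma$ as in Fact~\ref{super}, and let $\Lambda$ be a subgroup of finite
index on which $\rho = \sigma$. For $a \in F^{n-1}$, the matrix
$\xi(a) = ae_n^* - e_na^*$ lies in the $\QQ$--Lie algebra ${\mathfrak h}$ of
${\bf H}$. These matrices form the $(-1)$--eigenspace of the involution
$\Ad s_{e_n}$. The subalgebra which they generate is therefore an ideal, and so
it equals ${\mathfrak h}$. Let $T$ be the operator $\Ad \rho(\tau_n)^{-1}$ on
$M_N(k)$, and define a $\QQ$--linear map
$$D : F[t,t^{-1}]^{n-1} \to M_N(k), \qquad
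D\Bigl(\sum_j a_jt^j\Bigr) = \sum_j T^j \, d\sigma(\xi(a_j)).$$

{\bf Claim:} $D(hv) = \rho(h)D(v)\rho(h)^{-1}$ for all $h \in \Gamma_{n-1}$ and all
$v$.

It suffices to consider the generators of $\Gamma_{n-1}$. As they commute with
$\tau_n$, we may also assume that $v = a$ is constant. For $h \in U_{n-1}(A)$, the
identity $\rho(h)\sigma(x)\rho(h)^{-1} = \sigma(hxh^{-1})$ holds for all $x$ in a
subgroup of finite index in $SU_n(A)$. By Zariski density (Fact~\ref{SA}) it
holds on ${\bf H}$, and differentiation gives the claim for $h$.

Similarly, if $W$ is a coordinate subspace of dimension at least $3$ and
$h \in \Gamma_n$ commutes with $SU(W)$, then $\rho(h)$ commutes with the image
under $d\sigma$ of the Lie algebra of $SU(W)$. Taking $h = \tau_1$ and
$W = e_1^\perp$, we obtain the claim for $\tau_1$ and $a \perp e_1$. If
$a \in Fe_1$, then $D(a)$ commutes with $\rho(\tau_2)$ (take $W = e_2^\perp$) and
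with $\rho(\tau_1\tau_2\tau_n)$ (take $W = Fe_1 + Fe_2 + Fe_n$). Hence
$\rho(\tau_1)D(a)\rho(\tau_1)^{-1} = TD(a) = D(\tau_1a)$. This proves the claim.

Let $P \in k[t]$ be the minimal polynomial of $T$, and put
$B = (F \otimes_\QQ k)[t,t^{-1}]/(P)$. Then $D$ induces a $k$--linear map
$B^{n-1} \to M_N(k)$. Suppose that $h_j \to 1$ in $GL_{n-1}(B)$. The set
$$C = \{ Y \in M_N(k) \mid \rho(h_j)Y\rho(h_j)^{-1} \to Y \}$$
is a unital associative $k$--algebra. By the claim, it contains
$d\sigma(\xi(a))$ for all $a$, and hence $d\sigma({\mathfrak h})$. The units of $C$
form an algebraic group with Lie algebra $C$. Since ${\bf H}$ is connected and
$k$ has characteristic $0$, it follows that $\sigma({\bf H}(k)) \subseteq C$. In
particular $\rho(\Lambda) \subseteq C$, which is our assertion.
\end{pf}

It remains to study $\Gamma_{n-1}$ under finitely many specializations.

\begin{lemma} \label{small}
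Let $R \to B_1,\dots,R \to B_l$ be specializations, and let $O_r$ be a
neighbourhood of $0$ in $B_r$ for each $r$. Then there is a non--constant
$y = \bar y \in R$ which maps into every $O_r$ and satisfies $|y| \leq 1/2$ on the
unit circle.
\end{lemma}

\begin{pf}
We may assume that $O_r$ is a compact open additive subgroup whenever the local
field belonging to $B_r$ is non--archimedean. Let $B$ be the product of those
$B_r$ which are $\QQ_2$--algebras, and fix $d > \dim_{\QQ_2}B$. We look for $y$ in
the form
$$y_c = M \sum_{j=1}^d c_j(t + t^{-1})^j, \qquad 0 \neq c \in \ZZ[1/2]^d .$$
The positive integer $M$ is chosen so divisible that all $y_c$ map into $O_r$ in
the cases of odd residue characteristic. Next choose $\delta > 0$ such that the
archimedean conditions, including the one on the circle, hold if all
$|c_j| < \delta$.

The remaining conditions define an open subgroup $C$ of $\QQ_2^d$. It contains the
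kernel of the linear map $\QQ_2^d \to B$, $c \mapsto y_c$, so it has infinite
measure. Now $\ZZ[1/2]^d$ is a cocompact lattice in $\RR^d \times \QQ_2^d$. Hence
two distinct points of $(-\delta/2,\delta/2)^d \times C$ differ by a lattice
vector $c$, and $y = y_c$ is as required.
\end{pf}

\begin{prop} \label{null}
For any specializations $R \to B_1,\dots,R \to B_l$, there is a sequence of
elements $h_j \neq 1$ of $\Gamma_{n-1}$ which converges to $1$ in $GL_{n-1}(B_r)$
for every $r$.
\end{prop}

\begin{pf}
Let $y$ be as in Lemma~\ref{small}; the neighbourhoods will be specified below. By
Proposition~\ref{squares}, $1 - 2y^2 = w^*w$ with $w \in R^6$. So the column
$u = (y,y,w) \in R^8$ has length $1$. By Theorem~\ref{Reflections}, the group
$G = \langle s_u, s_{e_1}, s_{e_2} \rangle$ is contained in $\Gamma_{n-1}$. Let $J$
be the $(n-1) \times 3$ matrix with columns $u,e_1,e_2$, and put
$$Q = J^*J = \begin{pmatrix} 1 & y & y \\ y & 1 & 0 \\ y & 0 & 1 \end{pmatrix},
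\qquad \det Q = 1 - 2y^2 \neq 0 .$$
The group $G$ preserves the span of the columns of $J$ and fixes its orthogonal
complement pointwise. So there is a homomorphism $\theta : G \to GL_3(\ZZ[y])$
with $hJ = J\theta(h)$, and over $R[(1-2y^2)^{-1}]$ we have
\begin{equation} \label{theta}
h - 1 = J(\theta(h) - 1)Q^{-1}J^* \qquad {\rm for \ all} \ h \in G .
\end{equation}
The images of the three generators are the matrices $1 - 2E_{mm}Q$, where
$E_{11},E_{22},E_{33}$ are the diagonal matrix units.

Since $y$ is non--constant, $\ZZ[y]$ is a polynomial ring. Substituting $y = -1$,
we obtain the geometric representation of the Coxeter group
$\ZZ/2 * (\ZZ/2)^2$, which is faithful by Tits' theorem
(cf.\ \cite[Chapter V, \S 4.4]{Bo}). Hence
$G = \langle s_u \rangle * \langle s_{e_1},s_{e_2} \rangle$. In particular,
$$a = [s_u,s_{e_1}] \quad {\rm and} \quad b = [s_u,s_{e_2}]$$
freely generate a free group (cf.\ \cite[Chapter I, Section 1.3]{Se}). So the
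elements $h_0 = b$, $h_{j+1} = [a,h_j]$ are all different from $1$.

If we substitute $y = 0$, the three generators commute. Thus $\theta(a) - 1$ and
$\theta(b) - 1$ are given by fixed polynomials in $y$ without constant term.
Equip $M_3(B_r)$ with an operator norm. We choose the $O_r$ so small that
$1 - 2y^2$ is invertible in $B_r$ and that $\theta(a) - 1$ and $\theta(b) - 1$ have
norm at most $1/10$ in $M_3(B_r)$. The inequality
$$\| [f,g] - 1 \| \leq 2 \, \|f-1\| \, \|g-1\| \, \|f^{-1}\| \, \|g^{-1}\|$$
then gives $\| \theta(h_j) - 1 \| \leq 4^{-j}/10$ by induction. The matrices $J$,
$Q^{-1}$ and $J^*$ in (\ref{theta}) do not depend on $j$. Therefore $h_j \to 1$ in
$GL_{n-1}(B_r)$.
\end{pf}

\begin{remark} \rm
We have no control over the size of $w$ in the algebras $B_r$, and $a$ and $b$
themselves may be far from $1$. The argument only needs the Gram matrix $Q$,
which does not involve $w$.
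\end{remark}

We can now answer Question~\ref{Q}.

\begin{theo} \label{Main}
Let $n \geq 13$, let $k_1,\dots,k_l$ be local fields of any characteristic, and let
$\rho : \Gamma_n \to GL_{N_1}(k_1) \times \dots \times GL_{N_l}(k_l)$ be a
homomorphism. Then there are elements $\gamma_j \neq 1$ of $\Gamma_n$ with
$\rho(\gamma_j) \to 1$. So $\rho$ cannot be injective with discrete image.
\end{theo}

\begin{pf}
Each component of $\rho$ in characteristic $0$ gives, by Lemma~\ref{algebra}, a
specialization of $R$ and a subgroup of finite index in $SU_n(A)$. Each of the
other components is trivial on such a subgroup, by Fact~\ref{super}. Let
$\Lambda$ be the intersection of all these subgroups, and let $(h_j)$ be the
sequence which Proposition~\ref{null} provides for these specializations. Then
$\rho([h_j,x]) \to 1$ for every $x \in \Lambda$.

Since $\Lambda$ is Zariski dense in ${\bf H}$, it has a finite subset $X$ which
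spans $M_n(F)$ over $F$. No $h_j$ is a scalar matrix, because $h_j \neq 1$ and
$h_je_n = e_n$. So no $h_j$ commutes with all of $X$. After passing to a
subsequence, we find a single $x \in X$ with $\gamma_j = [h_j,x] \neq 1$ for all
$j$.
\end{pf}

\begin{cor} \label{Maincor}
Let $n \geq 13$, and let $\Gamma$ be any group containing a subgroup of finite
index in $\Gamma_n$. Then $\Gamma$ is not isomorphic to a discrete subgroup of a
finite product of general linear groups over local fields. It is not linear over
$\overline\QQ$ or over any field of positive characteristic.
\end{cor}

\begin{pf}
We may assume that $\Gamma$ has finite index in $\Gamma_n$. Given a faithful
discrete representation of $\Gamma$, we induce each of its components to
$\Gamma_n$. The result is again faithful and discrete, contradicting
Theorem~\ref{Main}. A finitely generated subgroup of $GL_N(\overline\QQ)$ lies in
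$GL_N({\mathcal O}_S)$ for a number field $K$ and a finite set $S$ of places
containing the archimedean ones, and this group is discrete in
$\prod_{v \in S} GL_N(K_v)$. So $\Gamma$ is not linear over $\overline\QQ$. The
last assertion follows from Fact~\ref{super}.
\end{pf}

This completes the proof of Theorem~\ref{main}. By Selberg's lemma, there are
torsion--free groups among the counterexamples.

\begin{remark} \label{three} \rm
For $\Gamma_n$, a proper action of the kind constructed in \cite{Do} is easy to
describe. Consider three valuations of $F(t)$: the orders at $t = 0$ and at
$t = \infty$, and the Gauss extension of the $(1+i)$--adic valuation of $F$. The
coefficients of the entries of a matrix in $\Gamma_n$ have absolute value at most
$1$. So only finitely many elements of $\Gamma_n$ satisfy given bounds for the
three valuations. Hence $\Gamma_n$, embedded in $SL_{n+1}(F(t))$, acts properly on
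a product of three Bruhat--Tits buildings. Their residue fields are $F$, $F$ and
${\mathbb F}_2(t)$, so none of them is locally finite. Theorem~\ref{Main} shows
that they cannot be replaced by finitely many symmetric spaces and buildings
attached to linear representations over local fields, whatever the dimensions.
\end{remark}

\section{Some remaining problems} \label{S5}

Our proof depends on the linearity of the target groups. It therefore does not
decide the purely geometric version of Question~\ref{Q}(b).

\begin{question} \rm
Does $\Gamma_n$, for large $n$, act properly on a proper CAT(0) space whose
isometry group is cocompact?
\end{question}

I have not tried to optimize the bound $n \geq 13$. However, Sections~\ref{S2}
and~\ref{S3} need several overlapping subspaces of dimension at least $3$, and a
different idea would be required in the smallest case.

\begin{question} \rm
Is every finitely generated subgroup of $SO(3)$ linear over a number field?
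\end{question}

It would also be good to have an example with stronger finiteness properties.

\begin{question} \rm
Is $\Gamma_n$ finitely presented for large $n$?
\end{question}

Finally, the least transcendence degree of a field over which $\Gamma_n$ is
linear equals $1$, by Corollary~\ref{Maincor}. For higher values, the natural
candidates are obtained by adjoining several variables instead of one. The
obstacle to treating them by our method is Lemma~\ref{peel}, whose proof is
specific to a single variable.

\begin{question} \rm
Given $d \geq 2$, is there a finitely generated subgroup of a compact Lie group
which is not linear over any field of transcendence degree less than $d$ over
$\QQ$?
\end{question}

\end{document}
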